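\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb E}

\title{A short proof of the Manickam--Mikl\'os--Singhi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among $n\ge4k$ real numbers with nonnegative total, at least
$\binom{n-1}{k-1}$ of the $k$-sums are nonnegative, and only a star
attains this bound. We give a short proof of this recent theorem.
The new step is an elementary count involving three disjoint sets.
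The rest uses only first and second moments and can be checked by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

Take real weights $x_1\ge\cdots\ge x_n$ whose total is at least zero.
How few $k$-subsets of $[n]=\{1,\ldots,n\}$ can have nonnegative weight?
Put $f(S)=\sum_{i\in S}x_i$, and call $S$ negative or nonnegative
according to the sign of $f(S)$. Denote by $\mathcal G$ the family of
nonnegative $k$-sets and by $\mathcal S_1$ the star of all $k$-sets
through $1$. The two families coincide for the weights
$n-1,-1,\ldots,-1$, and this example was predicted to be the worst one.

\begin{conjecture}[Manickam--Mikl\'os--Singhi, \cite{MM,MS}]
\label{conj:mms}
The inequality $|\mathcal G|\ge\binom{n-1}{k-1}$ holds whenever $n\ge4k$.
\end{conjecture}

The inequality is true when $k\mid n$ and can be false when
$n=3k+1$~\cite{BM,MM,MS}. Alon, Huang and Sudakov~\cite{AHS} established
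it for $n\ge33k^2$, Chowdhury, Sarkis and Shahriari~\cite{CSS} for
$n\ge8k^2$, and Pokrovskiy~\cite{Pok} for $n\ge10^{46}k$. For $k\le3$
see~\cite{Chow,ChowThesis}. Hartke and Stolee~\cite{HS} reached $k\le7$
by computer.

Three proofs of Conjecture~\ref{conj:mms} have recently appeared, by Fan
and Chen~\cite{FC}, by Iarovikova, Kupavskii and Tian~\cite{IKT}, and by
Wen and Lv~\cite{WL}. The first and third also determine the case of
equality. Each proof combines moment inequalities with a spectral upper
bound on the number of disjoint pairs formed by a negative member of
$\mathcal S_1$ and a member of $\mathcal G$. To bound this number from
below, \cite{FC} and \cite{IKT} first prove an intermediate theorem for
$3k\le n\le4k$, giving $41/54$ and $16/21$ of the star bound,
respectively. That theorem needs its own moment analysis and a separate
argument at $n=3k+1$. Fourth moments are used in \cite{FC,WL}, and
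\cite{FC} also relies on computer calculations.

Here we prove the main theorem of \cite{FC} without the spectral count of
pairs, the intermediate theorem, fourth moments or a computer. One
argument covers all $k\ge4$ and $n>4k$, with no induction. We do not
treat the stability theorem of \cite{FC}.

\begin{theorem}\label{thm:main}
Let $n\ge4k$. Then $|\mathcal G|\ge\binom{n-1}{k-1}$, and equality holds
exactly when $\mathcal G=\mathcal S_1$.
\end{theorem}

\subsection*{Proof strategy}

Write $b=|\mathcal S_1\setminus\mathcal G|$ and
$c=|\mathcal G\setminus\mathcal S_1|$. As in the earlier proofs, the task
is to rule out $b>0$ and $c\le b$. Let $\mathcal B$ be the family of
$(k-1)$-sets $B\subseteq[n]\setminus\{1\}$ for which $B\cup\{1\}$ is
negative.

For $B\in\mathcal B$, the complement of $B\cup\{1\}$ has positive weight.
It still has positive weight after a further negative $k$-set is removed.
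By counting nonnegative sets in both remainders, we show that $c\le b$
forces $\mathcal B$ to contain many disjoint pairs. This yields a lower
bound on the mean positive part of a $k$-sum outside the star. Two
estimates for the second moment of that sum then contradict each other.

The moment tools are adapted from \cite{IKT}, and related estimates occur
in \cite{FC,WL}. We prove all of them here. The new ingredients are the
count in Proposition~\ref{prop:triples}, its use in
Lemma~\ref{lem:lower}, and the application of the exchange inequality
outside the star.

\section{Counting negative \texorpdfstring{$k$}{k}-sets via disjoint triples}
\label{sec:count}

We begin with an inequality for arbitrary real weights $a_1,\ldots,a_N$
with total $T$. Let $X$ be the weight of a uniformly random $k$-set
$S\subseteq[N]$, and let $X'$ be the weight of a uniformly random $k$-set
disjoint from $S$. Put $x_+=\max\{x,0\}$ and $x_-=(-x)_+$.

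The comparison of the two outer terms below is \cite[Corollary~8]{IKT}.
We follow its proof but keep the middle term, which we shall need. The
method is akin to that of Lata{\l}a and Oleszkiewicz~\cite{LO} for the
Khinchin inequality.

\begin{lemma}\label{lem:product}
If $k\ge2$ and $N\ge2k$, then
\[
 \E[X_+(X-T)]\le\frac{N-k}{k}\,\E[X_+X'_-]
 \le\frac{N(N-1)}{k(N-k-1)}\,\E X_+\,\E X_- .
\]
\end{lemma}

\begin{proof}
The first inequality follows from $X'_-\ge-X'$ and
$\E[X'\mid S]=k(T-X)/(N-k)$.

For a function $\varphi$ on $k$-sets, let $(P\varphi)(S)$ be its average
over the sets disjoint from $S$, and let
$(\Delta\varphi)(S)=\sum_{|S'\cap S|=k-1}(\varphi(S)-\varphi(S'))$.
These functions form an orthogonal sum $E_0\oplus\cdots\oplus E_k$, where
$E_0$ consists of the constants and $X\in E_0\oplus E_1$. On $E_j$ the
operators $\Delta$ and $P$ have eigenvalues $j(N+1-j)$ and
$(-1)^j\binom kj/\binom{N-k}{j}$, respectively~\cite{Del}. Put
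\[
 A=\frac{k}{(N-k)(N-k-1)},\qquad C=\frac{N(N-1)}{(N-k)(N-k-1)} .
\]
The eigenvalue of $A\Delta+I-P$ is $0$ on $E_0$ and $C$ on $E_1$ and
$E_2$. It is at least $C$ on the later spaces, because $j(N+1-j)$
increases and $\binom kj/\binom{N-k}{j}$ does not. Hence the operator
$\Phi\varphi=(A\Delta+I-P)\varphi-C(\varphi-\E\varphi)$ is positive
semidefinite and annihilates $X=X_+-X_-$. Since $X_+X_-=0$ and
$X_+\,\Delta X_-\le0$ pointwise,
\[
 0\le\E[X_+\,\Phi X_+]=\E[X_+\,\Phi X_-]
 \le C\,\E X_+\,\E X_--\E[X_+X'_-].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weak}
Let $k\ge2$, $N\ge2k$ and $T\ge0$. Then
$\Pr(X\ge0)\ge\frac{k(N-k-1)}{N(N-1)}$. If also $k\mid N-1$, then
$\Pr(X\ge0)\ge\frac{k(N-k)}{N(N-1)}$.
\end{corollary}

\begin{proof}
After subtracting the mean weight, we may assume that $T=0$ and
$X\not\equiv0$. Then $\E X_+=\E X_->0$, and the first bound follows from
Lemma~\ref{lem:product} and $(\E X_+)^2\le\Pr(X\ge0)\,\E X_+^2$.
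For the second, delete a smallest weight. Every partition of the
remaining indices into $k$-sets has a nonnegative block, so
$\Pr(X\ge0)\ge\frac{N-k}{N}\cdot\frac{k}{N-1}$.
\end{proof}

We return to $x_1,\ldots,x_n$, with $n>4k$, and write
\[
 L=n-k,\qquad W=n-2k .
\]
Let $(V,V',V'')$ be a uniformly random triple of pairwise disjoint
$k$-subsets of $[n]\setminus\{1\}$. Obtain $B$ from $V$ and $B'$ from
$V'$ by deleting a uniformly random element of each. Define
\[
 \beta=\Pr(B\in\mathcal B),\qquad
 \beta_2=\Pr(B\in\mathcal B,\ B'\in\mathcal B),\qquad
 \gamma=\Pr(V\in\mathcal G).
\]
Since $b=\beta\binom{n-1}{k-1}$ and $c=\gamma\binom{n-1}{k}$, the
condition $c\le b$ says that $\gamma\le k\beta/L$.

\begin{proposition}\label{prop:triples}
If $k\ge2$, $n>4k$ and $c\le b$, then
$\displaystyle\beta_2\ge\frac{3k(k+2)}{L(L-1)}\,\beta$.
\end{proposition}

\begin{proof}
Let $w_1$ and $w_2$ be the lower bounds in Corollary~\ref{cor:weak} for
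$N=L$ and $N=W$. We take the second bound of the corollary if $n=4k+1$
and the first otherwise. Put $\pi=\Pr(B\in\mathcal B,\ V'\in\mathcal G)$.
For $B\in\mathcal B$, the $L$ indices outside $B\cup\{1\}$ have positive
total, so $\pi\ge w_1\beta$.

The event $V''\in\mathcal G$ contains the two disjoint events
\[
 \{B'\in\mathcal B,\ V''\in\mathcal G\}\quad\text{and}\quad
 \{B\in\mathcal B,\ B'\notin\mathcal B,\ V'\notin\mathcal G,\
   V''\in\mathcal G\}.
\]
The first has probability $\pi$. In the second, the first three
conditions hold with probability at least $\beta-\beta_2-\pi$. Given such
$B$, $B'$ and $V'$, the set $V''$ is uniform among the $k$-subsets of the
$W$ indices outside $\{1\}\cup B\cup V'$, and these indices have positive
total. Therefore
\[
 k\beta/L\ge\gamma\ge\pi+w_2(\beta-\beta_2-\pi).
\]
As $w_2\le1$, we may replace $\pi$ by $w_1\beta$. This gives
$\beta_2\ge\rho\beta$, where $\rho=1-w_1-(k/L-w_1)/w_2$.
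If $n\ge4k+2$, then $W\ge2k+2$ and
\[
 L(L-1)\rho=W(W-1)-\frac{k^2(k+1)}{W-k-1}\ge3k^2+6k+2 .
\]
If $n=4k+1$, then $w_2\ge1/4$ and
\[
 L(L-1)\rho\ge3k(3k+1)-k(2k+1)-4k(k-1)=3k^2+6k.\qedhere
\]
\end{proof}

\section{Moment inequalities outside the star}\label{sec:moments}

The following exchange inequality is \cite[Lemma~9]{IKT} when $T=0$.
The same proof allows any total. We keep the notation $a_i,T,S,X$ of
Section~\ref{sec:count}.

\begin{lemma}\label{lem:exchange}
Suppose that $H=N-k-T>0$ and $-H/k\le a_i\le1$ for all $i$. Then
$Q=(N-1)X^2-(H+kT)X$ satisfies
\[
 \E[H+X]\,\E[Q\one_{X\ge0}]\le\E[(H+X)\one_{X\ge0}]\,\E Q .
\]
\end{lemma}

\begin{proof}
Put $\omega_{ij}=(ka_i+H)(1-a_j)/(k+H)\ge0$, so that
$\omega_{ij}-\omega_{ji}=a_i-a_j$. In the sums over $i,j$ below, $i\in S$
and $j\notin S$. Pairing each exchange of $i$ and $j$ with its reverse
gives, for any function $g$,
\begin{equation}\label{eq:reverse}
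 \E\sum_{i,j}\omega_{ij}\bigl(g(X)-g(X-a_i+a_j)\bigr)
 =\E\Bigl[g(X)\sum_{i,j}(a_i-a_j)\Bigr]=\E[g(X)(NX-kT)].
\end{equation}
Moreover, $\sum_{i\in S}(ka_i+H)=k(H+X)$ and
$\sum_{j\notin S}(1-a_j)=H+X\ge0$. Hence
\[
 \sum_{i,j}\omega_{ij}(a_i-a_j)=(H+X)(X+\Lambda),\qquad
 \Lambda=\frac{k}{k+H}\Bigl(\sum_{l=1}^Na_l^2-T\Bigr).
\]
Taking $g(x)=x$ in \eqref{eq:reverse} gives $\E Q=\Lambda\,\E[H+X]$.
Next take $g(x)=x_+$. By convexity,
$X_+-(X-a_i+a_j)_+\le(a_i-a_j)\one_{X\ge0}$, so
$\E[Q\one_{X\ge0}]\le\Lambda\,\E[(H+X)\one_{X\ge0}]$.
Multiplying by $\E[H+X]$ finishes the proof.
\end{proof}

In the next three lemmas we assume that
\begin{equation}\label{eq:standing}
 k\ge4,\qquad n>4k,\qquad x_1+\cdots+x_n=0,\qquad b>0,\qquad c\le b .
\end{equation}
In particular $x_1>0$. Put $p=k/(n-1)$ and $v=1/k$; both are at most
$1/4$.

\subsection*{The first moment}

Let $F$ be the weight of a uniformly random $k$-set $S\subseteq[n]$, and
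put $M=\E F_+=\E F_->0$ and $\lambda=pL/n$. For each $i$,
\[
 \E[F\one_{i\in S}]=\frac kn\Bigl(x_i-\frac{k-1}{n-1}x_i\Bigr)
 =\lambda x_i,\qquad\text{so}\qquad |x_i|\le M/\lambda .
\]
The upper bound on $M$ is an instance of the comparison in
\cite[Section~4]{IKT}.

\begin{lemma}\label{lem:upper}
We have $M<3\lambda x_1$.
\end{lemma}

\begin{proof}
Suppose not, and rescale so that $M=3\lambda$. All weights then lie in
$[-3,1]$. Since $c\le b$, we have $\Pr(F\ge0)\le k/n$, and therefore
$M^2\le(k/n)\E F_+^2$. Lemma~\ref{lem:product} applied to $-F$ gives
\[
 \E F_-^2\le\frac{n(n-1)}{k(L-1)}M^2\le\frac{n-1}{L-1}\E F_+^2
 \le\frac43\E F_+^2 .
\]
Lemma~\ref{lem:exchange}, with $N=n$, $T=0$ and $H=L$, now yields
\[
 \E F_+^2\le\frac{LM}{n-1}+\Bigl(\frac kn+\frac ML\Bigr)\E F^2
 =\frac{nM^2}{3k}+\frac{p(n+2)}{n}\E F^2
 \le\Bigl(\frac13+\frac73\cdot\frac{n+2}{4n}\Bigr)\E F_+^2 .
\]
The last coefficient is less than $1$ because $n>14$, a contradiction.
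\end{proof}

From now on we rescale so that $x_1=1$. By Lemma~\ref{lem:upper}, every
weight lies in $[-3,1]$. For the random sets of Section~\ref{sec:count},
put
\[
 Y=f(V),\qquad Y'=f(V'),\qquad Z=1+f(B),\qquad Z'=1+f(B').
\]
Thus $Y\le Z$, and $B\in\mathcal B$ means $Z<0$. The weights outside $1$
have total $-1$, so $\E Y=-p$ and we can write
\[
 \E Y_+=pm,\qquad \E Y_-=p(m+1).
\]
Since $M\ge(L/n)\E Y_-=\lambda(m+1)$, Lemma~\ref{lem:upper} gives $m<2$.
The count of triples bounds $m$ from the other side.

\begin{lemma}\label{lem:lower}
We have $m\ge0.7(1+v)$. Moreover, $e=\E[Y\mid Y\ge0]$ satisfies
$0<e\le L/k$.
\end{lemma}

\begin{proof}
Averaging over the indices not yet chosen gives
\begin{gather*}
 \E[-Y'\mid V,B']=1-Z'+\frac{Y+Z'}{W},\qquad
 \E[Y\mid B']=-\frac{kZ'}{L},\\
 \E[-Y\mid B,B']=\frac{W}{W+1}-Z+\frac{Z+Z'}{W+1}.
\end{gather*}
The first expression is at least $1$ when $Y\ge0>Z'$, and the second is
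positive when $Z'<0$. By the symmetry between $Z$ and $Z'$, the third has
mean at least $W/(W+1)$ on the event $Z,Z'<0$. Using these three facts in
turn, we obtain
\[
 \E[Y_+Y'_-]\ge\E[Y_+\one_{Z'<0}]\ge\E[Y_-\one_{Z'<0}]
 \ge\frac{W}{W+1}\beta_2 .
\]
Since $W\ge2k+1$, we have $3(k+2)W/(W+1)\ge3k+4$. Hence
Proposition~\ref{prop:triples} gives
\[
 \frac{L-1}{k}\E[Y_+Y'_-]\ge\frac{3k+4}{L}\beta\ge(3+4v)\gamma .
\]
As $\beta>0$, this also shows that $\gamma>0$ and $e>0$. On the other
hand, Lemma~\ref{lem:product} with $N=n-1$ and $T=-1$ says that
\[
 \E Y_+^2+\E Y_+\le\frac{L-1}{k}\E[Y_+Y'_-]\le\xi\,\E Y_+,
 \qquad \xi=\frac{n-2}{L-2}(m+1).
\]
Since $\E Y_+=\gamma e$ and $\E Y_+^2\ge\gamma e^2$, we conclude that
$e+1\le\xi$ and $3+4v\le\xi e$. In particular,
\begin{equation}\label{eq:xi}
 \xi(\xi-1)\ge3+4v .
\end{equation}

If $m<0.7(1+v)$, then $\xi<h(v):=\frac{4-v}{3-v}(1.7+0.7v)$. The function
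$h(h-1)$ is convex on $[0,1/4]$. Its values at the endpoints are
$\frac{34}{15}\cdot\frac{19}{15}<3$ and
$\frac{225}{88}\cdot\frac{137}{88}<4$. It is therefore less than $3+4v$
throughout, contrary to \eqref{eq:xi}.

Finally, $m<2$ gives $e+1<3(n-2)/(L-2)\le n/k$. The last inequality is
equivalent to $n(n-4k-2)+6k\ge0$, which holds for $n\ge4k+1$.
\end{proof}

\subsection*{The second moment}

Put $t=ke/L$, so that $0<t\le1$ and $\beta\ge L\gamma/k=pm/t$. The next
estimate follows the proof of \cite[Lemma~10]{IKT}.

\begin{lemma}\label{lem:negative}
We have $t\ge m/(m+1)$ and $(1-v)\E Y_-^2\le p(5m+5-4m/t)$.
\end{lemma}

\begin{proof}
Write $\delta=\E Z_-$ and $\kappa=1-1/L\ge12/13$. We use
\[
 \E[Y\mid B]=\kappa Z-1,\qquad \E[Z\mid V]=1+(1-v)Y .
\]
On the event $Z<0$ we have $Y_-=-Y$. The first identity therefore gives
$\E Y_-\ge\beta+\kappa\delta$, so
\begin{equation}\label{eq:delta}
 0\le\kappa\delta\le p(m+1-m/t)\le p .
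\end{equation}
This proves the bound on $t$. The two identities together give
\[
 (1-v)\E Y_-^2-\E Y_-=-\E[Y_-Z]\le\E[Y_-Z_-]=\delta+\kappa\,\E Z_-^2 .
\]
The variable $-Z$ is a random $(k-1)$-sum of the $n-1$ weights
$-x_i-1/(k-1)$, $i\ge2$, whose total is $-L/(k-1)$. By
Lemma~\ref{lem:product},
\[
 \E Z_-^2+\frac{L\delta}{k-1}
 \le\frac{(n-1)(n-2)}{(k-1)(L-1)}\,\delta\Bigl(\delta+\frac{L}{n-1}\Bigr).
\]
Rearranging and using $\kappa\delta\le p$, we find that
\[
 \delta+\kappa\,\E Z_-^2
 \le\Bigl(2+\frac{k(n-2)}{(k-1)(L-1)}\Bigr)\delta
 \le\Bigl(2+\frac{4k-1}{3(k-1)}\Bigr)\delta
 \le\frac{11}{3}\delta\le4\kappa\delta .
\]
The lemma now follows from \eqref{eq:delta}.
\end{proof}

\begin{proposition}\label{prop:strict}
Let $k\ge4$ and $n>4k$. Then $b>0$ implies $c>b$.
\end{proposition}

\begin{proof}
Suppose that $b>0$ and $c\le b$. Subtracting the mean from every weight
keeps all negative sets negative, so we may assume \eqref{eq:standing}
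and use the notation above.

Apply Lemma~\ref{lem:exchange} to $Y$, with $N=n-1$, $T=-1$ and $H=L$.
Writing $\alpha=W/(n-2)$, we get
\[
 \E Y_+^2-\alpha\gamma e
 \le\frac{\gamma(L+e)}{L-p}\bigl(\E Y_+^2+\E Y_-^2+\alpha p\bigr).
\]
The fraction is less than $1$, since $\gamma(L+e)\le k+t\le k+1$. We may
thus replace $\E Y_+^2$ on both sides by its lower bound
$\gamma e^2=pme$. Multiply by $k^2/(L^2\gamma)$ and insert
Lemma~\ref{lem:negative}. With $a=k\alpha/L$, the result is
\begin{equation}\label{eq:main}
 t^2-at\le\frac{p(k+t)}{L-p}
 \left(mt+a+\frac{k}{L(1-v)}\Bigl(5m+5-\frac{4m}{t}\Bigr)\right).
\end{equation}

The three coefficients below decrease with $n$, so it suffices to bound
them at $n=4k+1$. Using $k\ge4$ and $t\ge m/(m+1)>1/4$, we have
\begin{gather*}
 a\le\frac{k(2k+1)}{(3k+1)(4k-1)}\le\frac{12}{65},\qquad
 \frac{p(k+t)}{L-p}\le\frac{k+t}{12k+3}\le\frac{4+t}{51},\\
 \frac{k}{L(1-v)}\le\frac1{(3+v)(1-v)}\le\tau:=\frac{1+v}{3}.
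\end{gather*}
Also $51(t^2-at)/(4+t)-a\ge7.5t-2.2$. Indeed, the difference of the two
sides, multiplied by $4+t$, is at least $43.5t^2-37.4t+8.06$, which has
negative discriminant. Hence \eqref{eq:main} and the
arithmetic--geometric mean inequality give
\begin{equation}\label{eq:last}
 2.2+5\tau(m+1)\ge(7.5-m)t+\frac{4\tau m}{t}\ge4\sqrt{\tau m(7.5-m)} .
\end{equation}

Here $1/3\le\tau\le5/12$, and $2.1\tau\le m<2$ by
Lemmas~\ref{lem:upper} and~\ref{lem:lower}. The leftmost term in
\eqref{eq:last} is linear in $m$ and the rightmost is concave. The
inequality between them must therefore also hold at $m=2$ or at
$m=2.1\tau$, that is,
\[
 2.2+15\tau\ge\sqrt{176\tau}\qquad\text{or}\qquad
 \frac{2.2}{\tau}+5+10.5\tau\ge\sqrt{33.6\,(7.5-2.1\tau)} .
\]
In both, the left side is convex in $\tau$ and the right side is concave,
so one of them holds at $\tau=1/3$ or at $\tau=5/12$. The first does not,
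since $7.2^2<176/3$ and $8.45^2<220/3$. Nor does the second, since
$15.1^2<228.48$ and $14.655^2<222.6$. This is the desired contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The cases $k\le3$ and $n=4k$ are classical. As in \cite{FC}, we settle
them with two known results.

\begin{theorem}[\cite{Chow,ChowThesis}]\label{thm:small}
For $k\in\{2,3\}$ and $n\ge4k$, either $\mathcal G=\mathcal S_1$ or
$|\mathcal G|>\binom{n-1}{k-1}$.
\end{theorem}

\begin{theorem}[\cite{EKR,HM}]\label{thm:ekr}
For $n>2k$, any family of $\binom{n-1}{k-1}$ pairwise intersecting
$k$-subsets of $[n]$ consists of all the $k$-sets through one point.
\end{theorem}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
We have $|\mathcal G|=\binom{n-1}{k-1}-b+c$. The theorem is thus
immediate when $b=0$, which is always so for $k=1$.
Theorem~\ref{thm:small} covers $k=2,3$, and
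Proposition~\ref{prop:strict} covers $k\ge4$ and $n>4k$.

Let $n=4k$. Each partition of $[n]$ into four $k$-sets has a nonnegative
block, and averaging gives
$|\mathcal G|\ge\frac14\binom nk=\binom{n-1}{k-1}$. If equality holds,
each partition has exactly one such block, so no two members of
$\mathcal G$ are disjoint. By Theorem~\ref{thm:ekr}, $\mathcal G$ is the
star at some point $j$. If $j\ne1$, take a member avoiding $1$ and
replace $j$ by $1$. The new set is nonnegative and avoids $j$, which is
impossible. Hence $\mathcal G=\mathcal S_1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHS} N. Alon, H. Huang and B. Sudakov, Nonnegative $k$-sums,
fractional covers, and probability of small deviations,
\emph{J. Combin. Theory Ser. B} 102 (2012), 784--796.

\bibitem{BM} T. Bier and N. Manickam, The first distribution invariant of
the Johnson-scheme, \emph{Southeast Asian Bull. Math.} 11 (1987), 61--68.

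\bibitem{ChowThesis} A. Chowdhury, \emph{Shadows and Intersections},
Ph.D. thesis, University of California, San Diego, 2012.

\bibitem{Chow} A. Chowdhury, A note on the Manickam--Mikl\'os--Singhi
conjecture, \emph{European J. Combin.} 35 (2014).

\bibitem{CSS} A. Chowdhury, G. Sarkis and S. Shahriari, The
Manickam--Mikl\'os--Singhi conjectures for sets and vector spaces,
\emph{J. Combin. Theory Ser. A} 128 (2014), 84--103.

\bibitem{Del} P. Delsarte, An algebraic approach to the association
schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for
systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961),
313--320.

\bibitem{FC} L. Fan and Y. Chen, A proof of the
Manickam--Mikl\'os--Singhi conjecture, arXiv:2611.41040, 2026.

\bibitem{HS} S. G. Hartke and D. Stolee, A linear programming approach to
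the Manickam--Mikl\'os--Singhi conjecture, \emph{European J. Combin.} 36
(2014), 53--70.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems
for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 18 (1967),
369--384.

\bibitem{IKT} E. Iarovikova, A. Kupavskii and A. Tian, Proof of the MMS
conjecture, arXiv:2612.08455, 2026.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, On the best constant in
the Khinchin--Kahane inequality, \emph{Studia Math.} 109 (1994),
101--104.

\bibitem{MM} N. Manickam and D. Mikl\'os, On the number of non-negative
partial sums of a non-negative sum, in \emph{Combinatorics (Eger, 1987)},
Colloq. Math. Soc. J\'anos Bolyai 52, North-Holland, 1988, 385--392.

\bibitem{MS} N. Manickam and N. M. Singhi, First distribution invariants
and EKR theorems, \emph{J. Combin. Theory Ser. A} 48 (1988), 91--103.

\bibitem{Pok} A. Pokrovskiy, A linear bound on the
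Manickam--Mikl\'os--Singhi conjecture, \emph{J. Combin. Theory Ser. A}
133 (2015), 280--306.

\bibitem{WL} J. Wen and B. Lv, Counting nonnegative $k$-sums: The
Manickam--Mikl\'os--Singhi conjecture and beyond, arXiv:2612.12625, 2026.

\end{thebibliography}

\end{document}
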